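\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ext}{\mathrm{ext}(\mathcal{C})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title[Extreme coherent distributions]{Extreme coherent distributions\\ -- structure, dynamics and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be the set of joint laws of two conditional probabilities of one event. We study its extreme points with no restriction on the support. We list all those which have an atom, and prove that every extreme point is concentrated on a Borel set without axial cycles. An atomless extreme point carried by two graphs, one over each axis, or by countably many straight lines, is generated by a dynamical system. For laws generated in this way we give an explicit necessary and sufficient condition for extremality. Finally, we show that after an arbitrarily small amount of noise, any two experts can be given almost uninformative additional signals which make the joint law of their opinions extreme. Consequently, a generic coherent distribution is extreme, some extreme distributions vanish on every graph, and extreme points are dense for any number $n\ge2$ of experts, any finite state space and any prior.
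\end{abstract}

\maketitle

\section{Introduction}

A probability measure $m$ on $[0,1]^2$ is \emph{coherent} if it is the law of a pair
$$X=\PP(E|\mathcal G),\qquad Y=\PP(E|\mathcal H),$$
where $E$ is an event and $\mathcal G,\mathcal H$ are sub-$\sigma$-fields of some probability space. We write $\C$ for the set of all such measures. One thinks of $X$ and $Y$ as the forecasts of two experts who share a prior but have seen different data. The notion comes from the statistics of expert opinion \cite{DDM}. In economics the same measures are known as feasible joint posterior beliefs \cite{ABS,ABST}.

The set $\C$ is convex and weakly compact \cite{BP}. Sharp bounds on the disagreement of the experts, such as those in \cite{BPal,CO1,Kra}, are therefore decided on the set $\ext$ of its extreme points, and the description of this set is singled out in \cite{CO2} as the main problem of the area. Extreme points may have arbitrarily many, or infinitely many, atoms \cite{ABST,Zhu}, and they are singular with respect to Lebesgue measure \cite{ABST}. Cichomski and Os\k{e}kowski showed that a finitely supported extreme point lives on an axial path \cite{CO1}, and they built a one-parameter family of atomless examples from the tent map \cite{CO2}. They also found a general criterion, which we now recall. The marginals of a measure $\mu$ on the square are denoted by $\mu^x$ and $\mu^y$.

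\begin{defi}
A pair $(\mu,\nu)$ of finite nonnegative Borel measures on $[0,1]^2$ is a \emph{representation} of $\mu+\nu$ if
\begin{equation}\label{rep}
(1-x)\,\mu^x=x\,\nu^x\qquad\text{and}\qquad(1-y)\,\mu^y=y\,\nu^y.
\end{equation}
It is \emph{minimal} if every pair $\tilde\mu\le\mu$, $\tilde\nu\le\nu$ of nonnegative measures satisfying \eqref{rep} is a multiple of $(\mu,\nu)$.
\end{defi}

Here $\mu$ and $\nu$ are the parts of the law of $(X,Y)$ which come from $E$ and from $E^c$.

\begin{thm}[\cite{CO1}]\label{CO}
A probability measure on $[0,1]^2$ is coherent if and only if it has a representation. It belongs to $\ext$ if and only if it has exactly one representation and this representation is minimal.
\end{thm}

As its authors point out in \cite{CO2}, this criterion is hard to check. It also does not tell us what the extreme points look like, or how many there are. These are the questions addressed here. We start with the discrete examples.

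\begin{defi}\label{pathdef}
Let $I\subset\mathbb Z$ be a nonempty interval, finite or infinite. Let $\ell_j$, $j\in I\cup(I-1)$, be distinct lines, alternately vertical and horizontal, with coordinates $r_j\in[0,1]$. For $i\in I$ let $P_i$ be the common point of $\ell_{i-1}$ and $\ell_i$. A probability measure $\sum_{i\in I}z_i\delta_{P_i}$ with all $z_i>0$ is a \emph{path distribution} if there are numbers $q_i$ such that
\begin{enumerate}[label=(\roman*)]
\item $q_i=r_{i-1}$ if $i=\min I$, \ $q_i=r_i$ if $i=\max I$, \ and $q_i\in\{0,1\}$ for all other $i\in I$;
\item $z_i(q_i-r_i)=z_{i+1}(r_i-q_{i+1})\neq0$ whenever $i,i+1\in I$.
\end{enumerate}
\end{defi}

An \emph{axial cycle} is a sequence of distinct points $(x_i,y_i)$, $1\le i\le 2n$, with $y_{2i-1}=y_{2i}$ and $x_{2i}=x_{2i+1}$, the indices being taken modulo $2n$. The absence of such cycles was conjectured by Zhu \cite{Zhu} and proved in \cite{CO1} for finite supports. Our first result applies to all extreme points.

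\begin{thm}\label{structure}
\begin{enumerate}[label=(\roman*)]
\item Every path distribution belongs to $\ext$.
\item If $m\in\ext$ is not a path distribution, then both its marginals are atomless and its representation satisfies $\mu\perp\nu$. Thus $E$ is determined by $(X,Y)$.
\item Every $m\in\ext$ is concentrated on a Borel set which contains no axial cycle.
\end{enumerate}
\end{thm}

We turn to the atomless case.

\begin{defi}\label{cobdef}
A coherent distribution $m$ with atomless marginals is a \emph{cobweb distribution} if it has a representation in which $\mu$ is concentrated on $\{y=T_1(x)\}$ and $\nu$ on $\{x=T_0(y)\}$, for some Borel maps $T_0,T_1:[0,1]\to[0,1]$. For $x=x_0\in[0,1]$ we put $y_n=T_1(x_n)$, $x_{n+1}=T_0(y_n)$, and define the weights $w_n=w_n(x)$ by
$$w_0=1,\qquad w_{2n+1}=\frac{1-y_n}{y_n}\,w_{2n},\qquad w_{2n+2}=\frac{x_{n+1}}{1-x_{n+1}}\,w_{2n+1}.$$
\end{defi}

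We will see that the weights are positive and finite for $m^x$-almost all $x$.

\begin{thm}\label{criterion}
A cobweb distribution $m$ is extreme if and only if the following two conditions hold:
\begin{enumerate}[label=(\roman*)]
\item every Borel set $A$ with $(T_0\circ T_1)^{-1}(A)=A$ has $m^x(A)\in\{0,1\}$;
\item $\sum_n w_n(x)=\infty$ and $\inf_n w_n(x)=0$ for $m^x$-almost all $x$.
\end{enumerate}
\end{thm}

The next theorem shows that this dynamical form is forced by rather weak geometric assumptions. The \emph{axial components} of a planar set are the classes of the equivalence relation generated on it by sharing the first or the second coordinate. The \emph{mirror image} of a measure is its image under $(x,y)\mapsto(y,x)$.

\begin{thm}\label{tame}
Suppose that $m\in\ext$ is concentrated on a set of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item the union of two Borel graphs $\{y=f_1(x)\}$ and $\{x=f_2(y)\}$;
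\item a Borel set with at most two points on each horizontal and each vertical line;
\item an increasing union of Borel sets, each having only finite axial components;
\item a countable union of straight lines.
\end{enumerate}
Then $m$ is a path distribution, a cobweb distribution, or the mirror image of a cobweb distribution.
\end{thm}

Theorems \ref{structure}, \ref{criterion} and \ref{tame} together classify the extreme points carried by such sets. One might hope that there are no others. Our main result shows that this fails badly: every way of informing two experts is approximated by one which produces an extreme law.

\begin{defi}
A \emph{model} consists of a random element $\omega$, an event $E\in\sigma(\omega)$ and two signals $S_1,S_2$ which are Borel functions of $\omega$. All random elements take values in standard Borel spaces. We put $X_i=\PP(E|S_i)$. The model is \emph{noisy} if there is $c>0$ such that
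$$\PP(D\cap\{S_1\in A\}\cap\{S_2\in B\})\ \ge\ c\,\PP(S_1\in A)\,\PP(S_2\in B)$$
for $D\in\{E,E^c\}$ and all Borel $A,B$. A \emph{refinement} is given by two further signals $U_1,U_2$ on an extension of the probability space. It is the model with $\omega'=(\omega,U_1,U_2)$, the same event $E$, and $S_i'=(S_i,U_i)$, $X_i'=\PP(E|S_i')$. Its \emph{size} is
$$\max_{i=1,2}\ \E\,\big\|\Law(\omega|S_i')-\Law(\omega|S_i)\big\|,$$
where $\Law(\cdot|\cdot)$ is the conditional law and $\|\cdot\|$ is the total variation norm.
\end{defi}

Any model with $0<\PP(E)<1$ becomes noisy if, with a small probability, both signals are replaced by independent copies. In a refinement of small size, an expert learns almost nothing new about $E$, about the original signal of the other expert, or about any other function of $\omega$.

\begin{thm}\label{main}
For every $\varepsilon>0$, every noisy model has a refinement of size at most $\varepsilon$ such that
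\begin{enumerate}[label=(\roman*)]
\item the law of $(X_1',X_2')$ belongs to $\ext$;
\item $\sigma(X_i')=\sigma(S_i')$ for $i=1,2$, and $\sigma(X_1',X_2')=\sigma(\omega')$, up to null sets;
\item $\Law(\omega|S_i')\ll\Law(\omega|S_i)$ almost surely, for $i=1,2$.
\end{enumerate}
\end{thm}

This has consequences beyond two experts and one event. For a probability $\varrho$ on a finite set $\Theta$, let $\C(n,\varrho)$ be the convex set of all laws of $(\Law(\theta|\mathcal G_1),\dots,\Law(\theta|\mathcal G_n))$, where $\theta\sim\varrho$ and the $\sigma$-fields $\mathcal G_i$ are arbitrary.

\begin{cor}\label{dense}
In the weak topology:
\begin{enumerate}[label=(\roman*)]
\item the extreme points of $\C(n,\varrho)$ are dense in it, for all $n\ge2$, $\Theta$ and $\varrho$;
\item the extreme distributions for which $\Law(X|Y)$ and $\Law(Y|X)$ are almost surely atomless are dense in $\C$;
\item the extreme cobweb distributions form a dense $G_\delta$ subset of $\C$.
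\end{enumerate}
\end{cor}

The distributions in (ii) vanish on every Borel graph over either axis, so some assumption is needed in Theorem \ref{tame}. We do not give a list of the extreme points which escape that theorem; by Theorem \ref{main}, they imitate all models. Note also that the uniform law on the square is coherent (take $E=\{X+Y>1\}$), so a generic coherent law has full support. Hence the Borel set in Theorem \ref{structure}(iii) cannot be taken closed.

The closest parallels lie in the theory of extreme doubly stochastic measures. These are concentrated on sets without cycles \cite{BC,HW}, and need not be concentrated on countably many graphs \cite{Los}. Kun \cite{Kun} constructed one with atomless conditional laws, by an inverse limit in which more and more functions become approximate gradients. The proof of Theorem \ref{main} follows a similar diagonal scheme. In our setting the constraints involve the conditional probabilities, which move whenever information is added. The main new step, Proposition \ref{bets}, deals with this.

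In Section 2 we interpret representations as flows with gains. Section 3 treats extreme points with atoms. In Section 4 we prove a Liouville property of atomless minimal flows, finish the proof of Theorem \ref{structure}, and deduce Theorems \ref{criterion} and \ref{tame}. Section 5 contains the proofs of Theorem \ref{main} and Corollary \ref{dense}.

\section{Representations, Flows}

We use the language of generalised network flows (see \cite{AMO} for finite networks, and \cite{Lov} for measurable flows without gains). Let $V$ be the set of vertical and horizontal lines meeting the square, that is, the disjoint union of two copies of $[0,1]$. The elements of $W=[0,1]^2\times\{0,1\}$ are called \emph{edges}. The \emph{red} edge $(x,y,1)$ leads from the vertical line $x$ to the horizontal line $y$, and the \emph{blue} edge $(x,y,0)$ leads in the opposite direction. We write $t(e)$ and $h(e)$ for the tail and the head of $e$. Put $p(v)=x$ if $v$ is the vertical line $x$, and $p(v)=1-y$ if $v$ is the horizontal line $y$. For a finite signed measure $G$ on $W$, let
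$$\partial G=(1-p)\,t_*G-p\,h_*G.$$

We identify a pair $(\mu,\nu)$ with the measure $F$ on $W$ whose red part is $\mu$ and whose blue part is $\nu$. Then \eqref{rep} reads $\partial F=0$. A nonnegative $F$ with this property will be called a \emph{flow}. Passing to the mirror image reverses all edges and replaces $p$ by $1-p$, so each statement below has a mirror version.

A line is \emph{inner} if $0<p<1$ on it. For a flow $F$, the measure $h_*F$ vanishes on $\{p=1\}$ and $t_*F$ vanishes on $\{p=0\}$. Hence $\partial C$ is concentrated on the inner lines whenever $|C|\ll F$. If $F$ is minimal, then
\begin{equation}\label{signed}
|C|\le MF\ \text{ for some }M>0\quad\text{and}\quad\partial C=0\qquad\Longrightarrow\qquad C\in\mathbb RF,
\end{equation}
because $(F+C/M)/2$ is a flow dominated by $F$.

Our basic tool extracts from a measure the part that is fed by a given source.

\begin{prop}\label{split}
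Let $G\ge0$ be a finite measure on $W$, let $V'\subset V$ be Borel, and let $s\ge0$ be a measure on $V'$.
\begin{enumerate}[label=(\roman*)]
\item If $\partial G\ge s$ on $V'$, then there is $0\le H\le G$ with $\partial H=s$ on $V'$. If $G$ is purely atomic, every atom of $H$ lies on a directed walk of atoms of $G$ which starts at an atom of $s$.
\item If $\partial G\le-s$ on $V'$, then there is $0\le H\le G$ with $\partial H=-s$ on $V'$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to prove (i). For $0\le H\le G$ we have
$$p\,h_*H+s\ \le\ (1-p)\,t_*G\qquad\text{on }V'.$$
Let $\varphi_H\in[0,1]$ be the density of the left-hand side with respect to the right-hand side, set equal to zero outside $V'\cap\{p<1\}$. The map $H\mapsto(\varphi_H\circ t)G$ is monotone, so its iterates $H_n$, started at $H_0=0$, increase to some $H\le G$. On $V'$ we have $(1-p)t_*H_{n+1}=p\,h_*H_n+s$, and in the limit $\partial H=s$. The assertion about atoms holds for each $H_n$ by induction.
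\end{proof}

Uniqueness of the representation is governed by flows without gains.

\begin{prop}\label{unique}
Let $F$ represent $m$. Then $m$ has another representation if and only if there is a nonzero measure $0\le G\le F$ with $t_*G=h_*G$ whose red and blue parts are mutually singular as measures on the square.
\end{prop}

\begin{proof}
A measure $0\le\mu'\le m$ is the red part of a representation of $m$ exactly when its marginals are $x\,m^x$ and $y\,m^y$, that is, when they agree with those of $\mu$. In terms of the Jordan decomposition $\mu'-\mu=\beta-\alpha$, these conditions say that $\alpha\le\mu$, $\beta\le\nu$, $\alpha^x=\beta^x$ and $\alpha^y=\beta^y$. Let $G$ have red part $\alpha$ and blue part $\beta$.
\end{proof}

\section{Extreme points with atoms}

We first show that a minimal flow can branch very little at lines of positive mass.

\begin{prop}\label{count}
Let $F$ be a minimal flow and let $L$ be a finite set of lines, of which $k$ are inner. If $A_1,\dots,A_N\subset t^{-1}(L)$ are disjoint Borel sets of positive measure, then $N\le k+1$. If $N=k+1$ and $F$ is purely atomic, then every atom of $F$ lies on a directed walk of atoms which starts in $L$.
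\end{prop}

\begin{proof}
Let $G$ be the restriction of $F$ to the complement of $t^{-1}(L)$. On $V\setminus L$ we have $\partial G=p\,h_*(F|_{t^{-1}(L)})$. Proposition \ref{split} gives $0\le H_j\le G$ with $\partial H_j=p\,h_*(F|_{A_j})$ on $V\setminus L$. The measures $F_j=F|_{A_j}+H_j\le F$ are linearly independent, and each $\partial F_j$ is concentrated on the $k$ inner lines of $L$. So on their span the map $\partial$ has rank at most $k$, while by \eqref{signed} its kernel is contained in $\mathbb RF$. Thus $N\le k+1$. In the case of equality $F$ lies in the span, and the last claim follows from Proposition \ref{split}(i).
\end{proof}

\begin{prop}\label{pure}
A minimal flow $F=(\mu,\nu)$ is either purely atomic, or such that both marginals of $\mu+\nu$ are atomless.
\end{prop}

\begin{proof}
Let $V_a$ be the countable set of lines of positive $(\mu+\nu)$-measure, and let $F_a$ be the atomic part of $F$. By Proposition \ref{count} and its mirror version, the restriction of $F$ to the edges touching a given line consists of at most four atoms. So $F_a=F$ on the edges touching $V_a$. Moreover, both ends of an atom lie in $V_a$. Hence $\partial F_a=0$, and by minimality $F_a=F$ or $F_a=0$. In the latter case $V_a$ is empty.
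\end{proof}

\begin{prop}\label{discrete}
A purely atomic probability measure belongs to $\ext$ if and only if it is a path distribution.
\end{prop}

\begin{proof}[Proof of the implication `$\Leftarrow$']
Let $m$ be as in Definition \ref{pathdef}. Then $\mu=\sum q_iz_i\delta_{P_i}$ and $\nu=m-\mu$ satisfy \eqref{rep}. If $(\mu',\nu')$ is any representation of $m$, the numbers $d_i=(\mu'-\mu)(\{P_i\})$ add up to zero along every line. So $|d_i|$ is constant. It vanishes at an endpoint if $I$ is finite, and by summability if $I$ is infinite. Thus the representation is unique.

Now take a flow dominated by $(\mu,\nu)$, with total mass $\tilde z_i$ at $P_i$. Its red mass at $P_i$ equals $q_i\tilde z_i$: at an endpoint this follows from \eqref{rep}, and elsewhere from $q_i\in\{0,1\}$. Hence $\tilde z_i(q_i-r_i)=\tilde z_{i+1}(r_i-q_{i+1})$, and $\tilde z_i/z_i$ is constant. So the representation is minimal, and Theorem \ref{CO} applies.
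\end{proof}

\begin{proof}[Proof of the implication `$\Rightarrow$']
Let $F$ represent a purely atomic $m\in\ext$. Consider the directed graph whose vertices are the lines of positive mass and whose edges are the atoms of $F$. By a \emph{point} we mean an atom of $m$; it is \emph{double} if it carries edges of both colours. The graph is connected, by minimality. By Proposition \ref{unique},
\begin{equation}\label{short}
\text{every simple directed cycle has length two,}
\end{equation}
and so comes from a double point.

An inner line has at least one incoming and one outgoing edge. By Proposition \ref{count}, at most one inner line has more than one outgoing edge, and then it has exactly two. We call this line the \emph{fork}. By the same proposition, every edge can be reached from the fork. Symmetrically, there is at most one \emph{junction}, an inner line with two incoming edges. A line which is not inner has edges of one direction only, and hence exactly one edge. We make three observations.

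\smallskip
1. \emph{The fork and the junction, if they exist, each contain a double point.} An edge entering the fork can be reached from the fork. So the fork lies on a simple directed cycle, and \eqref{short} applies. The junction is treated symmetrically.

\smallskip
2. \emph{A double point is the only point on at least one of its two lines.} Otherwise both lines have an additional edge. Then one of them, $v$, is the fork and the other, $u$, is the junction, with an edge $u'\to u$ where $u'\ne v$. The only edge leaving $u$ leads to $v$, so a shortest directed path from $v$ to $u'$ avoids $u$. Closing it by $u'\to u\to v$, we contradict \eqref{short}.

\smallskip
3. \emph{No line contains three points.} Such a line $v$ is the fork or the junction. By the first observation it has at least four edges, so it is both. Its edges are then $v\to u$, $u\to v$, $v\to v'$ and $v''\to v$, with $u,v',v''$ distinct. A shortest directed path from $v$ to $v''$, closed by $v''\to v$, again contradicts \eqref{short}.

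\smallskip
Now regard the points as undirected edges between lines. This graph is connected and has degrees at most two, so it is a path or a finite cycle. A cycle would have no double points, by the second observation. Each of its lines would then have one incoming and one outgoing edge, contrary to \eqref{short}. So it is a path, which we label as in Definition \ref{pathdef}. Put $q_i=\mu(\{P_i\})/z_i$. Condition (i) follows from \eqref{rep} and the second observation. The equality in (ii) is \eqref{rep} on the line $\ell_i$. If both its sides vanished, the part of $F$ over $\{P_j:j\le i\}$ would be a flow, contradicting minimality.
\end{proof}

\section{Extreme points without atoms}

In this section $F=(\mu,\nu)$ represents a distribution $m$ with atomless marginals. Then $t_*F$ and $h_*F$ are atomless, concentrated on the inner lines, and equivalent to each other. All the arguments rest on the following strengthening of \eqref{signed}.

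\begin{prop}[Liouville property]\label{liou}
Let $F$ be minimal and let $C$ be a signed measure with $|C|\le MF$ for some $M>0$. If $\partial C\ge0$ or $\partial C\le0$, then $C\in\mathbb RF$.
\end{prop}

\begin{proof}
We may assume that $\partial C\ge0$. Put $G=(F+C/M)/2$, $H=F-G$ and $s=\partial G=-\partial H$. Then $0\le s\le t_*F$, and by \eqref{signed} it is enough to prove that $s=0$.

If not, then for some $\eta>0$ we have $s\ge\eta\,t_*F$ on a set of positive $t_*F$-measure. Divide this set into $N>1/\eta$ parts $V_j$ of positive measure. Applying Proposition \ref{split} repeatedly, each time to what is left of $G$ and $H$, we get nonnegative measures with
$$\sum_jG_j\le G,\qquad\sum_jH_j\le H,\qquad\partial G_j=s|_{V_j}=-\partial H_j.$$
By minimality $G_j+H_j=\alpha_jF$, and $\sum_j\alpha_j\le1$. On the other hand,
$$\eta\,t_*F(V_j)\ \le\ s(V_j)\ \le\ t_*G_j(V_j)\ \le\ \alpha_j\,t_*F(V_j).$$
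Hence $N\eta\le1$, a contradiction.
\end{proof}

To remove cycles we use a consequence of Kellerer's duality theorem \cite{Kel}. It serves the same purpose for transport plans in \cite{BC}.

\begin{thm}[{\cite[Proposition 2.1]{BGMS}}]\label{kellerer}
Let $F$ be a Borel probability measure on a Polish space $W$, let $n\ge 2$, and let $B\subset W^n$ be Borel. Then either there is a Borel set $W_0$ with $F(W_0)=1$ and $B\cap W_0^n=\emptyset$, or there is a probability measure $\gamma$ on $W^n$, with all marginals equal to $F$, such that $\gamma(B)>0$.
\end{thm}

\begin{prop}\label{acyclic}
If $F$ is minimal, then $\mu\perp\nu$ and $m$ is concentrated on a Borel set without axial cycles.
\end{prop}

\begin{proof}
For even $n\ge2$, let $B_n$ be the Borel set of all tuples $(e_1,\dots,e_n)$ of distinct edges with the following property: there are inner lines $v_0,\dots,v_n=v_0$, alternately vertical and horizontal, with $v_0$ vertical, such that $e_j$ joins $v_{j-1}$ and $v_j$ in either direction. For such a tuple, $\partial\delta_{e_j}=a_j\delta_{v_{j-1}}+b_j\delta_{v_j}$ with $a_j,b_j\ne0$. Putting $c_1=1$ and $c_{j+1}=-c_jb_j/a_{j+1}$, we get
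$$\partial\sum_{j=1}^nc_j\delta_{e_j}=(a_1+c_nb_n)\,\delta_{v_0}.$$

Suppose that $\gamma(B_n)>0$ for some $\gamma$ as in Theorem \ref{kellerer}. By countable additivity there are a Borel set $B\subset B_n$ with $\gamma(B)>0$, a constant $M$ and a set $D$ from a countable base of $W$ such that on $B$:
\begin{itemize}
\item $|c_j|\le M$ for all $j$;
\item $a_1+c_nb_n$ is everywhere nonnegative or everywhere nonpositive;
\item $e_1\in D$ and $e_2,\dots,e_n\notin D$.
\end{itemize}
The first marginal $\gamma_1$ of $\gamma|_B$ is dominated by $F$, so it is atomless. Choose $D'\subset D$ with $0<\gamma_1(D')<\gamma_1(D)$ and put
$$C=\int_{B\cap\{e_1\in D'\}}\ \sum_{j=1}^nc_j\delta_{e_j}\ \mathrm d\gamma.$$
Then $|C|\le nMF$ and $\partial C$ has constant sign. However, $C(D')>0$ and $C(D\setminus D')=0<F(D\setminus D')$. This contradicts Proposition \ref{liou}.

Hence there is a Borel set $W_0\subset(0,1)^2\times\{0,1\}$ of full measure with $B_n\cap W_0^n=\emptyset$ for all even $n$. The case $n=2$ says that its red and blue sections are disjoint. The remaining cases say that their union contains no axial cycle.
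\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Combine Theorem \ref{CO} with Propositions \ref{pure}, \ref{discrete} and \ref{acyclic}, noting that the atoms of a path distribution form no axial cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By Theorem \ref{structure} we may assume that the marginals of $m$ are atomless.

\smallskip
\emph{Step 1.} We claim that there are a Borel set $\Gamma$ with $m(\Gamma)=1$ and a Borel function $a:\Gamma\to[0,1]$ such that
\begin{equation}\label{share}
\sum_{y:\,(x,y)\in\Gamma}a(x,y)\le1\ \text{ for all }x,\qquad\sum_{x:\,(x,y)\in\Gamma}(1-a(x,y))\le1\ \text{ for all }y.
\end{equation}
In other words, each point is shared between its two lines, and no line receives more than one unit. In case (a), let $a=1$ on the first graph and $a=0$ elsewhere. In case (b), let $a=1/2$.

In case (c), denote the given sets by $\Gamma_k$. By Proposition \ref{acyclic} we may assume that they contain no axial cycles. Each axial component of $\Gamma_k$ is then a finite tree, with lines as vertices and points as edges. Root it at its leftmost vertical line, and give each point entirely to that one of its lines which is farther from the root. This defines a function $a_k:\Gamma_k\to\{0,1\}$ satisfying \eqref{share} on $\Gamma_k$; it is Borel by the Lusin--Novikov theorem. Extend it by zero. By weak compactness in $L^2(m)$ and Mazur's lemma, there are convex combinations $\tilde a_k$ of $\{a_j:j\ge k\}$ which converge almost everywhere. Let $\Gamma$ be the set of points of $\bigcup_k\Gamma_k$ at which they converge, and let $a$ be the limit. Then \eqref{share} holds, as it suffices to check it for finite sums.

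Case (d) reduces to (c). Horizontal and vertical lines are $m$-null, and the other lines are graphs of affine bijections of $\mathbb R$. These generate a countable solvable, hence amenable, group. Choose a quasi-invariant probability measure with respect to which $m^x$ is absolutely continuous. By \cite{CFW}, the orbit relation of a nonsingular action of a countable amenable group is, off an invariant null set, an increasing union of Borel equivalence relations $\sim_k$ with finite classes. Take $\Gamma_k=\{(x,y)\in[0,1]^2:x\sim_ky\}$.

\smallskip
\emph{Step 2.} Since $\mu\perp\nu$, the flow $F$ is concentrated on a Borel set $W_0$ which projects injectively into $\Gamma$. For $e\in W_0$ let $b(e)$ be the share of its tail: $b=a$ on red edges and $b=1-a$ on blue ones. By \eqref{share}, for every line $v$,
\begin{equation}\label{share2}
\sum_{e\in W_0:\,t(e)=v}b(e)\ +\sum_{e'\in W_0:\,h(e')=v}(1-b(e'))\ \le\ 1.
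\end{equation}
In particular $b(e)\le b(e')$ whenever $t(e)=h(e')$. Let $F_v^t$ and $F_v^h$ be the conditional laws of $F$ given $t=v$ and given $h=v$. Then
$$\partial(bF)=\Big(\int b\,\mathrm dF_v^t-\int b\,\mathrm dF_v^h\Big)\,(1-p)\,t_*F\ \le\ 0.$$
By Proposition \ref{liou}, $b$ is almost everywhere equal to a constant $\alpha$. Shrinking $W_0$, we may assume that $b=\alpha$ on $W_0$. Almost every line has an incoming and an outgoing edge in $W_0$. If $\alpha>0$, then by \eqref{share2} the outgoing edge is unique, so $F_v^t$ is a point mass and $m$ is a cobweb distribution. If $\alpha=0$, then the incoming edge is unique, and the mirror image of $m$ is a cobweb distribution.
\end{proof}

For the rest of the section, let $F$ be a representation as in Definition \ref{cobdef}. Define $T:V\to V$ by sending the vertical line $x$ to the horizontal line $T_1(x)$, and the horizontal line $y$ to the vertical line $T_0(y)$. Put $\pi=t_*F$ and $g=p/(1-p)$. We have $h=T\circ t$ almost everywhere, so $\partial F=0$ becomes $\pi=g\,T_*\pi$. In particular, $T_*\pi$ is equivalent to $\pi$, and almost every orbit consists of inner lines. The operator
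$$Kf=(gf)\circ T$$
is positive on $L^1(\pi)$ and preserves integrals. Its adjoint is given by $(K^*\varphi)\pi=g\,T_*(\varphi\pi)$. Every measure between $0$ and $F$ has the form $(\varphi\circ t)F$ with $0\le\varphi\le1$, and
\begin{equation}\label{adj}
\partial\big((\varphi\circ t)F\big)=(1-p)(\varphi-K^*\varphi)\,\pi.
\end{equation}
We write $w_n=K^n1=\prod_{j=1}^ng\circ T^j$. On vertical lines this agrees with Definition \ref{cobdef}.

\begin{prop}\label{cobmin}
The flow $F$ is minimal if and only if $T$ is ergodic for $\pi$ and $\sum_nw_n=\infty$ almost everywhere. In this case $\sum_nK^nf=\infty$ almost everywhere, for every bounded $f\ge0$ with $\int f\,\mathrm d\pi>0$.
\end{prop}

The divergence condition is conservativity of $K$ in the sense of Hopf; see \cite{Kre}.

\begin{proof}
Let $F$ be minimal. If $T^{-1}(A)=A$, then $K^*\one_A=\one_A$, so $\pi(A)\in\{0,1\}$ by \eqref{adj}. Suppose that $\sum_nK^nf$ is finite on a set of positive measure. As $\pi$ is atomless, there is a set $A$ with $\pi(A)>0$ and $\int_A\sum_{n\ge0}K^nf\,\mathrm d\pi<\int f\,\mathrm d\pi$. The function $\varphi=\min(1,\sum_{n\ge0}K^{*n}\one_A)$ satisfies $K^*\varphi\le\varphi$. By \eqref{adj} and Proposition \ref{liou} it is constant, hence equal to $1$. This leads to the contradiction
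$$\int f\,\mathrm d\pi\ \le\ \int f\sum_{n\ge0}K^{*n}\one_A\,\mathrm d\pi\ =\ \int_A\sum_{n\ge0}K^nf\,\mathrm d\pi.$$

Conversely, assume the two conditions, and let $0\le\varphi\le1$ satisfy $K^*\varphi=\varphi$. For $f\in L^1(\pi)$ we have
\begin{align*}
\int(\varphi-\varphi\circ T)^2Kf\,\mathrm d\pi&=\int\big(\varphi^2Kf-2\varphi K(\varphi f)+K(\varphi^2f)\big)\,\mathrm d\pi\\
&=\int\varphi^2(Kf-f)\,\mathrm d\pi.
\end{align*}
For $f=w_0+\dots+w_{N-1}$ the last integral is at most $\int w_N\,\mathrm d\pi=1$. Letting $N\to\infty$, we obtain $\varphi=\varphi\circ T$ almost everywhere. By ergodicity, $\varphi$ is constant.
\end{proof}

\begin{prop}\label{cobuniq}
Let $F$ be minimal. Then it is the only representation of $m$ if and only if $\inf_nw_n=0$ almost everywhere.
\end{prop}

\begin{proof}
By Propositions \ref{unique} and \ref{acyclic}, another representation exists if and only if there is a nonzero $T$-invariant measure $u\pi$ with $0\le u\le1$.

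Suppose that $u=\inf_{n\ge0}w_n\le1$ does not vanish almost everywhere. We have $Ku=\inf_{n\ge1}w_n\ge u$, and the integrals are equal, so $Ku=u$. For bounded $f$ we get
$$\int(f\circ T)u\,\mathrm d\pi=\int K(fu)\,\mathrm d\pi=\int fu\,\mathrm d\pi,$$
so $u\pi$ is invariant.

Conversely, let $\rho=u\pi\ne0$ be invariant, with $0\le u\le1$. It is ergodic, by Proposition \ref{cobmin}. Put $r=Ku/u$. Then, $\rho$-almost everywhere,
$$K^nu=u\prod_{j=0}^{n-1}r\circ T^j.$$
Moreover, $\int r\,\mathrm d\rho\le\int Ku\,\mathrm d\pi=\rho(V)$. If $r\ne1$ on a set of positive $\rho$-measure, then $\int\log r\,\mathrm d\rho<\int(r-1)\,\mathrm d\rho\le0$. By Birkhoff's theorem, $K^nu$ then decays exponentially $\rho$-almost everywhere, contrary to Proposition \ref{cobmin}. So $r=1$, and $w_n\ge K^nu=u>0$ for all $n$, $\rho$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
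The $T$-invariant sets are those with vertical part $A$ and horizontal part $T_0^{-1}(A)$, where $A$ is invariant under $T_0\circ T_1$. The vertical part of $\pi$ is $x\,m^x$ and $T$ is nonsingular, so such a set is $\pi$-null exactly when $m^x(A)=0$. Thus (i) is the ergodicity of $T$. The properties in (ii) are $T$-invariant up to null sets, so they hold $m^x$-almost everywhere exactly when they hold $\pi$-almost everywhere. Now apply Propositions \ref{cobmin} and \ref{cobuniq} and Theorem \ref{CO}.
\end{proof}

\begin{exe}
Let $Q$ be a Borel map preserving an atomless probability measure $\lambda$ on $[0,r]$, where $r<1$. Let $\nu$ be the image of $\lambda$ under $y\mapsto(Q(y),y)$, and let $\mu$ be the image of $\frac{x}{1-x}\lambda$ under $x\mapsto(x,x)$. After normalisation, $\mu+\nu$ is a cobweb distribution with
$$w_{2n}=\frac{1-x}{x}\cdot\frac{Q^n(x)}{1-Q^n(x)},\qquad w_{2n+1}=\frac{1-x}{x}.$$
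So it is extreme if and only if $Q$ is ergodic and $0\in\mathrm{supp}(\lambda)$. For the tent map and the uniform distribution we recover the main theorem of \cite{CO2}.
\end{exe}

\section{Approximation by extreme points}

A random variable $\varphi(X)(\one_E-X)$ is the gain from a bet on $E$ which the first expert considers fair. We will certify extremality by showing that such bets span all centred payoffs. This is an analogue of the criterion of Lindenstrauss \cite{Lin} for doubly stochastic measures.

\begin{prop}\label{dual}
Let $X=\PP(E|X)$ and $Y=\PP(E|Y)$, and let $\varphi,\psi$ range over bounded Borel functions. Suppose that
\begin{enumerate}[label=(\roman*)]
\item every bounded centred function of $(X,Y,\one_E)$ lies in the $L^1$-closure of the variables $\varphi(X)(\one_E-X)+\psi(Y)(\one_E-Y)$;
\item $\one_E$ lies in the $L^1$-closure of the variables $\varphi(X)+\psi(Y)$.
\end{enumerate}
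Then the law $m$ of $(X,Y)$ belongs to $\ext$.
\end{prop}

\begin{proof}
The law $F$ of $(X,Y,\one_E)$ represents $m$. If $uF$ is a flow and $0\le u\le1$, then $u$ is orthogonal to all the bets in (i), hence to $u-\E u$. So $u$ is constant and $F$ is minimal. If $Zm$ is the red part of any representation of $m$, then $0\le Z\le1$ and $Z(X,Y)-\one_E$ is orthogonal to all the variables in (ii). It is therefore orthogonal to $\one_E$ and to $1$, which forces $Z(X,Y)=\one_E$. Theorem \ref{CO} completes the proof.
\end{proof}

The next statement is the heart of the construction. Its idea is to let the experts take opposite sides of a bet with huge random stakes, which differ by the prescribed payoff. Each expert is told only the terms of their own bet. The measure $\mathrm dr/r$ is invariant under dilations and, far from the origin, almost invariant under bounded translations, so these terms usually reveal nothing. A rare exceptional event is used to make both bets exactly fair.

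\begin{prop}\label{bets}
Consider a noisy model, a bounded random variable $f=f(\omega)$ with $\E f=0$, and $\varepsilon\in(0,1)$. There are a refinement of size at most $\varepsilon$ and bounded Borel functions $\varphi_1,\varphi_2$ such that
$$f=\varphi_1(S_1')(\one_E-X_1')+\varphi_2(S_2')(\one_E-X_2')\qquad\text{almost surely.}$$
\end{prop}

\begin{proof}
Put $\delta=\varepsilon/6$ and $\chi=2\cdot\one_E-1$. Since the model is noisy, $c\le X_i\le1-c$. Fix $L>\max(4/c,\|f\|_\infty/\delta)$ so large that the measure
$$\Lambda'(\mathrm dr)=\frac{1-2\delta}{r\log L}\,\one_{[2L/c,\,L^2/2]}(r)\,\mathrm dr$$
has mass at least $1-3\delta$. Let $\Lambda$ be the probability measure with density $1/(r\log L)$ on $[L,L^2]$.

\smallskip
\emph{Step 1: the stakes.} Put $M=\delta L+(1-\delta)\int r\,\Lambda(\mathrm dr)$. The bounded variables
$$a_1(S_1)=-\E(\chi M+f\,|\,S_1),\qquad a_2(S_2)=-\E(\chi M\,|\,S_2)$$
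have the same mean $\bar a$, because $\E f=0$. Since the model is noisy, the product of the counting measure on $\{0,1\}$ and the laws of $S_1$ and $S_2$ has a density $\Delta\le1/c$ with respect to the law of $(\one_E,S_1,S_2)$. Define the bounded nonnegative variable
$$\xi=\Delta(\one_E,S_1,S_2)\cdot\big(\chi\cdot(a_1(S_1)+a_2(S_2)-\bar a)\big)_+.$$
Integrating against the product measure and using $z_+-(-z)_+=z$, we find that $\E(\chi\xi|S_i)=a_i(S_i)$ for $i=1,2$.

Given $\omega$, let $R$ have the law $\Lambda$ with probability $1-\delta$, and let $R=L+\xi/\delta$ with probability $\delta$. Then $\E(R|\omega)=M+\xi$. The variables $R_1=R+\chi f$ and $R_2=R$ are positive and bounded, and
\begin{equation}\label{stakes}
f=\chi R_1-\chi R_2,\qquad\E(\chi R_i|S_i)=0\quad(i=1,2).
\end{equation}
We now fix $i$ and construct the signal $U_i$.

\smallskip
\emph{Step 2: the typical signal.} On $[2L,L^2/2]$, the conditional law of $R_i$ given $\omega$ dominates the measure with density
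$$\frac{1-\delta}{(r+\|f\|_\infty)\log L}\ \ge\ \frac{1-2\delta}{r\log L}.$$
Hence it dominates the image of $\Lambda'$ under multiplication by $|\one_E-X_i|\in[c,1]$. Take a jointly measurable density of this image with respect to $\Law(R_i|\omega)$. Let $D_i$ be an event whose conditional probability, given $(\omega,R)$, is the value of this density at $R_i$. On $D_i$ put $U_i=R_i/|\one_E-X_i|$. Then
\begin{equation}\label{indep}
\PP(D_i\cap\{U_i\in\cdot\,\}\,|\,\omega)=\Lambda'
\end{equation}
does not depend on $\omega$. Off $D_i$ the signal will take values in $\mathbb R^2$, so that $D_i\in\sigma(U_i)$. Therefore on $D_i$ we have
$$\Law(\omega|S_i')=\Law(\omega|S_i),\qquad X_i'=X_i,\qquad\chi R_i=U_i(\one_E-X_i').$$
However the signals are defined elsewhere, the size of the refinement is at most $\max_i2\PP(D_i^c)\le6\delta=\varepsilon$.

\smallskip
\emph{Step 3: the exceptional signal.} By \eqref{indep}, $\E(\chi R_i\one_{D_i}|S_i)$ is a multiple of $\E(\one_E-X_i|S_i)=0$. So \eqref{stakes} gives $\E(\chi R_i\one_{D_i^c}|S_i)=0$. This means that the two measures
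$$\rho_j^s(\mathrm dr)=\PP\big(D_i^c\cap\{\one_E=j,\ R_i\in\mathrm dr\}\,\big|\,S_i=s\big),\qquad j=0,1,$$
have the same first moment $n(s)$. It is positive, as $\PP(D_i^c|\omega)\ge2\delta$.

On $D_i^c$ let $U_i=(A_0,A_1)$ be chosen as follows. If $\one_E=j$ and $S_i=s$, put $A_j=R_i$ and draw $A_{1-j}$ from the law $r\rho_{1-j}^s(\mathrm dr)/n(s)$. Given $S_i=s$, the laws of $(A_0,A_1)$ on $D_i^c\cap E$ and on $D_i^c\cap E^c$ have densities $r_0/n(s)$ and $r_1/n(s)$, respectively, with respect to $\rho_0^s(\mathrm dr_0)\rho_1^s(\mathrm dr_1)$. Hence on $D_i^c$
$$X_i'=\frac{A_0}{A_0+A_1},\qquad\chi R_i=(A_0+A_1)(\one_E-X_i').$$

In both cases $\chi R_i$ is a bounded function of $U_i$ times $\one_E-X_i'$. The first identity in \eqref{stakes} ends the proof.
\end{proof}

We attach to a model three kinds of \emph{tasks}. Each asks for a refinement, and for bounded Borel functions $\varphi_1,\varphi_2$ or a Lipschitz function $\psi$, which make the following \emph{error} small:
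\begin{enumerate}[label=(T\arabic*)]
\item $\E\big|f-\sum_i\varphi_i(S_i')(\one_E-X_i')\big|$, for a given bounded centred $f=f(\omega)$;
\item $\E|\one_E-\varphi_1(S_1')-\varphi_2(S_2')|$;
\item $\E|\one_A-\psi(X_i')|$, for given $i$ and $A\in\sigma(S_i)$.
\end{enumerate}

\begin{prop}\label{task}
Given a noisy model, a task and $\varepsilon>0$, there is a noisy refinement, with finitely-valued $U_1$ and $U_2$, for which both the size and the error are less than $\varepsilon$.
\end{prop}

\begin{proof}
We first achieve zero error and arbitrarily small size. For (T1) this is Proposition \ref{bets}.

For (T2) we use a random height, as in \cite{Kun}. Let $U_2$ be uniform on $\{1,\dots,N\}$ and independent of $\omega$, and let $U_1=U_2+\one_E$. Then $\one_E=U_1-U_2$. The conditional laws of $\omega$ change only if $U_1\in\{1,N+1\}$, so the size is at most $2/N$.

For (T3) we use the splitting of beliefs from \cite{AM}. Take $N>2/c$. Let $x_0$ be the largest number $k/N\le X_i$, where the integer $k$ is required to be even on $A$ and odd on $A^c$, and let $x_1=x_0+2/N$. These are functions of $S_i$ with values in $(0,1)$. Write $X_i=\kappa_0x_0+\kappa_1x_1$ as a convex combination. For $u\in\{0,1\}$, let
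$$\PP(U_i=u|\omega)=\frac{\kappa_ux_u}{X_i}\ \text{ on }E,\qquad\PP(U_i=u|\omega)=\frac{\kappa_u(1-x_u)}{1-X_i}\ \text{ on }E^c,$$
and let the other new signal be constant. Then $X_i'=x_{U_i}$, so $\one_A$ is a Lipschitz function of $X_i'$. The signal $U_i$ is conditionally independent of $\omega$ given $(S_i,\one_E)$, so the size equals $2\E|X_i'-X_i|\le4/N$.

Next we make the signals finitely-valued, which is needed only for (T1). Replace $U_i$ by the cell containing it in a finite partition, taken far along an increasing generating sequence. Replace $\varphi_i(S_i')$ by its conditional expectation given $S_i$ and this cell. The size does not increase, by Jensen's inequality, and the error tends to zero, by martingale convergence.

Finally, for finitely-valued signals put $k_i(u)=\PP(U_i=u|\omega)$. By Bayes' formula, the size equals
$$\max_i\ \E\sum_u\big|k_i(u)-\E(k_i(u)|S_i)\big|,$$
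and $X_i'=\E(\one_Ek_i(u)|S_i)/\E(k_i(u)|S_i)$ on $\{U_i=u\}$. With probability $\eta$, independently of everything else, replace $(U_1,U_2)$ by a uniform element of the product of their ranges. By these formulas and bounded convergence, the size and the error tend to their former values as $\eta\to0$. For $\eta>0$, the conditional probability of each pair $(u_1,u_2)$ given $\omega$ is at least some $c'>0$. So the refined model is noisy, with the constant $cc'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\varepsilon\le1$. We construct noisy models $(\omega^k,E,S_1^k,S_2^k)$, $k\ge0$, starting with the given one, each a refinement of its predecessor. To the $k$-th model we attach a countable list of tasks:
\begin{itemize}
\item (T1), for a family of $f$ which is $L^1$-dense among the centred functions of $\omega^k$;
\item (T2);
\item (T3), for $i=1,2$ and a family of sets $A$ generating $\sigma(S_i^k)$.
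\end{itemize}
A task for one model is also a task for all later ones. Fix a schedule in which step $k\ge1$ treats a task from one of the lists $0,\dots,k-1$, and every entry of every list is treated infinitely often.

At step $k$ we apply Proposition \ref{task} to the model number $k-1$, with
$$\varepsilon_k=2^{-k}\min(\varepsilon,1/M_1,\dots,1/M_{k-1}).$$
Here $M_j\ge1$ bounds the functions $\varphi_i$, or the Lipschitz constant of $\psi$, obtained at step $j$. By the Ionescu-Tulcea theorem all the models can be defined on one probability space. Let $U_i$ be the sequence of all the signals added for the $i$-th expert. We claim that this refinement has the required properties.

For $j>k$ the element $\omega^k$ is a function of $\omega^{j-1}$, so
$$\E\big\|\Law(\omega^k|S_i^j)-\Law(\omega^k|S_i^{j-1})\big\|\le\varepsilon_j.$$
Thus $\Law(\omega^k|S_i^j)$ converges in total variation, almost surely, as $j\to\infty$. By martingale convergence the limit is $\Law(\omega^k|S_i')$. For $k=0$ this shows that the size is at most $\varepsilon$. It also gives (iii), because conditioning on a finitely-valued variable and passing to a limit in norm both preserve absolute continuity. For $k\ge1$ we obtain
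$$\E|X_i'-X_i^k|\ \le\ \sum_{j>k}\varepsilon_j\ \le\ 2^{-k}/M_k.$$
Hence the error of step $k$ is at most $3\cdot2^{-k}$ when $X_i^k$ is replaced in it by $X_i'$.

Since every task is treated infinitely often, we can draw the following conclusions. By (T3), $\sigma(S_i^k)\subset\sigma(X_i')$ up to null sets, for every $k$. So $\sigma(X_i')=\sigma(S_i')$, and all the variables $\varphi_i(S_i^k)$ are bounded functions of $X_i'$. By (T2), the pair $(X_1',X_2')$ then satisfies assumption (ii) of Proposition \ref{dual}, and in particular $E\in\sigma(X_1',X_2')$ up to null sets. By (T1), every centred integrable function of some $\omega^k$, and hence every centred integrable function of $\omega'$, is an $L^1$-limit of variables
$$\varphi(X_1')(\one_E-X_1')+\psi(X_2')(\one_E-X_2').$$
This gives $\sigma(X_1',X_2')=\sigma(\omega')$, as well as assumption (i) of Proposition \ref{dual}. So the law of $(X_1',X_2')$ is extreme.
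\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
(i) If $\varrho$ is a point mass, the set has one element. Otherwise, let $\Pi_i=\Law(\theta|\mathcal G_i)$, so that $\Pi_i=\Law(\theta|\Pi_i)$, and choose an event $E=\{\theta=\theta_0\}$ with $0<\PP(E)<1$. With probability $\varepsilon$, independently of everything else, replace $\Pi_1$ and $\Pi_2$ by copies which are independent of each other and of the rest. Call the result $(\tilde\Pi_1,\tilde\Pi_2)$. Let $\zeta_1,\zeta_2$ be further independent variables, uniform on $[0,1]$, and put
$$S_i=(\tilde\Pi_i,\zeta_i),\qquad\omega=(\theta,\Pi_1,\dots,\Pi_n,S_1,S_2).$$
This model is noisy and $\Law(\theta|S_i)=(1-\varepsilon)\tilde\Pi_i+\varepsilon\varrho$. Apply Theorem \ref{main}, and let $\Pi_i'=\Law(\theta|S_i')$ for $i=1,2$, and $\Pi_i'=\Pi_i$ for $i>2$. Then $\E\|\Pi_i'-\Pi_i\|\le5\varepsilon$, and the law $Q$ of $(\Pi_i')_{i\le n}$ belongs to $\C(n,\varrho)$.

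Suppose that $Q=(Q_1+Q_2)/2$ with $Q_j\in\C(n,\varrho)$. The images of $Q_1$ and $Q_2$ under the map $(\pi_i)_{i\le n}\mapsto(\pi_1(\theta_0),\pi_2(\theta_0))$ are coherent. By Theorem \ref{main}(i), both equal the law of $(X_1',X_2')$. By Theorem \ref{main}(ii), this map has a Borel inverse on a set of full $Q$-measure. As $Q_j\ll Q$, we get $Q_1=Q_2$. So $Q$ is extreme.

\smallskip
(ii) The distributions with $0<\PP(E)<1$ are dense in $\C$. Apply the above construction to such a distribution, with $\theta=\one_E$. By Theorem \ref{main}(ii) and (iii), $\Law(\zeta_2|X_1')$ is absolutely continuous, while $\zeta_2$ is a function of $X_2'$. Hence $\Law(X_2'|X_1')$ is almost surely atomless. The same holds with the indices interchanged.

\smallskip
(iii) Let $\mathcal F$ be the weakly compact set of flows of mass one. The map $\Sigma(\mu,\nu)=\mu+\nu$ is a continuous surjection of $\mathcal F$ onto $\C$. The extreme points of a metrisable compact convex set form a $G_\delta$, so $\mathcal F_1=\Sigma^{-1}(\ext)$ is a $G_\delta$. The construction above leaves $E$ unchanged, so it approximates flows and not only their sums. Hence $\mathcal F_1$ is dense, and so is the set of flows whose sum has atomless marginals. By uniqueness of representations and compactness, $\Sigma$ maps $\mathcal F_1$ homeomorphically onto $\ext$.

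Let $\mathcal F_2$ consist of the representations described in Definition \ref{cobdef}. It is the common zero set of finitely many nonnegative upper semicontinuous functions, namely the masses of the largest atoms of $m^x$ and $m^y$, and
$$\inf_{\psi\in C[0,1]}\int|y-\psi(x)|\,\mathrm d\mu,\qquad\inf_{\psi\in C[0,1]}\int|x-\psi(y)|\,\mathrm d\nu.$$
So $\mathcal F_2$ is a $G_\delta$. To see that it is dense, take a flow whose sum has atomless marginals, and divide $[0,1]$ into short intervals $I_k$. Split each $I_k$ into pieces of $\mu^x$-measure $\mu(I_k\times I_l)$. On the $l$-th piece choose a Borel map which sends $\mu^x$ to the second marginal of $\mu|_{I_k\times I_l}$. This produces a measure close to $\mu$, with the same marginals, concentrated on a graph $y=T_1(x)$. Treat $\nu$ in the same way, with the coordinates interchanged. Condition \eqref{rep} involves only the marginals, so the new pair lies in $\mathcal F_2$.

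By Baire's theorem, $\mathcal F_1\cap\mathcal F_2$ is a dense $G_\delta$ in $\mathcal F$. Its image under $\Sigma$ is the set of extreme cobweb distributions, which is therefore a dense $G_\delta$ in $\C$.
\end{proof}

\end{document}
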